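# The Lévy Index of a Cascading Source and a Phase Transition in BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bose-Einstein correlations (BEC) of the space-time random cascade in the limit of large source mass. For isotropic decays there are two phases, separated by an explicit condition on the decay kinematics. In the dilute phase the pair source has a tail $r^{-\alpha}$ and $2-C_2(Q)$ is of order $Q^\alpha$, even for exponential lifetimes. The index $\alpha$ solves an explicit equation and always lies in the Lévy range $(0,2)$. In the dense phase, and for linear cascades, the peak contracts to $\ln(\mu/Q)\sim\sqrt{\ln(M/\mu)}$ and takes a universal form. The effect of Tsallis lifetimes is also determined.

## 1 Formulation of the problem

### 1.1 Introduction

Intermittency and BEC view the same production process from momentum space and from space-time. Białas [1] argued that they can coexist only if the source has a power-law structure. Utyuzh, Wilk and Włodarczyk [2,3] tested this idea on a random cascade. Their simulations gave an approximately power-like density of emission points, and a BEC peak that depends on the source mass, the dimension and the lifetime law. They derived neither the exponent nor the limit of long cascades.

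Power-law sources have since become standard through the Lévy form $C_2=1+\lambda e^{-|RQ|^\alpha}$ [4]. Several origins of $\alpha$ have been proposed. In [5] it is tied to the anomalous dimension of QCD, assuming stability under convolution and strong position-momentum correlations. In [6,7] it is fitted to transport simulations. In recent exact hydrodynamic solutions the tail is inherited from the density or pressure profile [8,9]. To our knowledge, the index has not been derived from the dynamics of a space-time cascade.

We derive it here, keeping all position-momentum correlations, and we determine when a limiting power law exists at all.

The method uses the classical solvability of random flights in Lobachevsky space [10]. The appearance of the Brownian excursion for long hyperbolic bridges is due to Bougerol and Jeulin [11]. Tail exponents given by a moment equation are familiar from the work of Kesten and Goldie [12], and a different phase transition of hyperbolic branching was found by Lalley and Sellke [13].

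### 1.2 Cascade model used

We use the model of [2], in units where the particle mass is $\mu=1$, and put $L=\ln M$. A cluster of mass $m$ decays into clusters of masses $k_1m$ and $k_2m$. In its rest frame the decay is isotropic ($D=3$) or along a fixed axis with random orientation ($D=1$). The daughters have logarithmic mass losses $\xi_i$ and rapidities $\eta_i$ given by

$$\xi_i=\ln\frac1{k_i},\qquad \cosh\eta_1=\frac{1+k_1^2-k_2^2}{2k_1}\quad(1\leftrightarrow2).\tag1$$

Charges follow the rules $0\to(+,-)$ and $\pm\to(\pm,0)$, and are assigned to the daughters at random. Each cluster lives for a proper time $t$ with the Tsallis density

$$\Gamma(t)=\frac{2-q}{\tau}\Big[1-(1-q)\frac t\tau\Big]_+^{1/(1-q)},\qquad q<2.$$

For $q>1$ the probability that $t>s$ decays as $s^{-\beta}$, with $\beta=(2-q)/(q-1)$. For $q\le1$ we put $\beta=\infty$. All random choices are independent.

Two details have to be fixed.

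- A daughter of mass at most $\mu$ is emitted at its vertex as a particle of mass $\mu$, with unchanged velocity. This rounding is the only departure from four-momentum conservation.
- The pair $(k_1,k_2)$ has a symmetric bounded density, supported in $k_i\ge\kappa$, $k_1+k_2\le1-\kappa$ for some $\kappa>0$.

It follows that $\xi_i$, $\eta_i$ and $\eta_1+\eta_2$ lie in a fixed interval $[a,b]$ with $a>0$. Let $K$ be the sum of the laws of $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$. It has a bounded density, because the Jacobian $k_1^2\sinh\eta_1/k_2$ is bounded.

### 1.3 Bose-Einstein correlations

As in [2], a like-sign pair with momenta $p,p'$ and emission points $x,x'$ gets the weight $1+\cos\Phi$, where $\Phi=(x-x')\cdot(p-p')$. We divide the weighted inclusive spectrum in $Q=\sqrt{-(p-p')^2}$ by the unweighted one:

$$C_2(Q)=1+\langle\cos\Phi\rangle_Q .$$

The pair source is the distribution, at given $Q$, of the spatial separation $\Delta r$ of the emission points in the pair rest frame.

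Throughout, $0<Q\le1$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants. Such constants, also written $c$ and $C$, do not depend on $M$ or $Q$.

## 2 Results

### 2.1 The three regimes

Define

$$\Lambda(\zeta,\nu)=E\sum_{i=1,2}k_i^{\zeta}\,\frac{\sinh\nu\eta_i}{\nu\sinh\eta_i},$$

where the fraction equals $\eta_i/\sinh\eta_i$ at $\nu=0$. The function $\Lambda$ is strictly decreasing in $\zeta$ and strictly increasing in $\nu\ge0$. Put

$$\Lambda(d,1)=1,\qquad \Lambda(\zeta_0,0)=1,\qquad \Theta=\Lambda(d/2,0).$$

Here $d\in(0,1)$ is the multiplicity exponent, which generalizes $d_F$ of [2]. The condition $\Theta<1$ is equivalent to $2\zeta_0<d$.

Since $\Lambda(d/2,1)>1$, for $\Theta<1$ there is exactly one $\alpha\in(0,2)$ with

$$\boxed{\;E\sum_{i=1,2}k_i^{d/2}\,\frac{\sinh(\alpha\eta_i/2)}{(\alpha/2)\sinh\eta_i}=1.\;}\tag2$$

**Theorem 1 (dilute phase).** *Let $D=3$ and $\Theta<1$. The pair source and $C_2$ converge as $M\to\infty$. If $\beta\ne\alpha$, their limits satisfy*

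$$P(|\Delta r|>y)\asymp y^{-\gamma}\quad(y\ge1),\qquad 2-C_2(Q)\asymp Q^{\gamma},\qquad \gamma=\min(\alpha,\beta).$$

**Theorem 2 (critical point).** *Let $D=3$ and $\Theta=1$. The limits still exist, and $2-C_2(Q)\asymp1/\ln(1/Q)$ as $Q\to0$.*

For the remaining case we need two distribution functions on $x>0$, both equal to zero at $x=0$:

$$F_3(x)=1+2\sum_{n\ge1}(1-4n^2x^2)e^{-2n^2x^2},\qquad F_1(x)=1+2\sum_{n\ge1}(-1)^ne^{-2n^2x^2}.$$

$F_D$ is the law of the maximal modulus of a standard $D$-dimensional Brownian bridge [14]. Let $E_*$ denote expectation under the probability measure $e^{-\zeta_0\xi}(\eta/\sinh\eta)K$ for $D=3$, and under $e^{-d\xi}K$ for $D=1$. Put

$$\sigma^2=\frac2D\,\frac{E_*\eta^2}{E_*\xi}.$$

**Theorem 3 (dense phase).** *Let $D=3$ and $\Theta>1$, or let $D=1$. Then, as $M\to\infty$,*

$$\sup_{0<Q\le1}\Big|C_2(Q)-1-F_D\Big(\frac{\ln(1/Q)}{\sigma\sqrt{\ln M}}\Big)\Big|\to0 .$$

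*Moreover, $\ln|\Delta r|/(\sigma\sqrt{\ln M})$ has the limiting distribution $F_D$.*

The transition is genealogical. There are about $(M/m)^d$ clusters of mass $m$. For $D=3$, each of them is the last common ancestor of a density of close pairs of order $m^{2\zeta_0}(\ln m)^{-3/2}$. Light ancestors therefore dominate if $2\zeta_0<d$, and the heaviest ones dominate if $2\zeta_0>d$.

### 2.2 Examples

**Symmetric cascades.** Let the density concentrate at $k_1=k_2=k$. In the limit $k^d=1/2$ and $\cosh\eta=1/(2k)$, so

$$\Theta=\frac{\sqrt2\,\eta}{\sinh\eta},\qquad \sinh\frac{\alpha\eta}2=\frac{\alpha\sinh\eta}{2\sqrt2}.$$

The transition lies at $k_c\approx0.214$, where $d\approx0.45$. As $k$ falls from $k_c$ to $0$, the index rises from $0$ to $2$, so every Lévy index occurs. For $k=1/6$ one has $\cosh(\eta/2)=\sqrt2$, which gives exactly $\alpha=1$.

**The triangle law of [2].** We take this to mean the density $\frac{24}5(1-k_1)(1-k_2)$ on $k_1+k_2<1$. Its moments are

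$$Ek_1^s=\frac{24(2s+5)}{5(s+1)(s+2)(s+3)(s+4)}.$$

Since $2Ek_1^{0.48}<1$, we have $d<0.48$. Comparing power series gives $\sinh\eta/\eta\le(2+\cosh\eta)/3$. By (1) and symmetry,

$$E\big[k_1(2+\cosh\eta_1)/3\big]=(1+4Ek_1)/6=53/150 .$$

Also $Ek_1^{0.62}>0.4219$. The Cauchy-Schwarz inequality now gives

$$\Theta\ge2E\,\frac{3k_1^{0.24}}{2+\cosh\eta_1}\ge\frac{2\,(Ek_1^{0.62})^2}{53/150}>1.007 .$$

By dominated convergence, $\Theta>1$ still holds after a sufficiently small cutoff $\kappa$ is imposed. This cascade is therefore in the dense phase.

### 2.3 Pairs as random flights

We take $D=3$ until the end of Section 2.6. Four-velocities are points of Lobachevsky space, with distance $\rho$ given by $\cosh\rho=v\cdot v'$.

Follow the cascade from one particle of a pair up to the last common ancestor, and then down to the other particle. Omitting the ancestor, we obtain velocities $v_0=p,\ v_1,\dots,v_N=p'$. This chain has $n$ ordinary steps on the first leg, then a *junction* of length $\eta_1+\eta_2$ between the ancestor's daughters, then $n'$ ordinary steps on the second leg.

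All bending and dihedral angles of the chain are independent and isotropically distributed. Given the step lengths, the chain is therefore an isotropic random flight from $v_0$, up to a Lorentz transformation.

Let $\rho_j$ be the distance from $v_0$ to $v_j$, and put $\rho_*=\max_j\rho_j$ and $\delta=\rho_N$. Then $Q=2\sinh(\delta/2)$, so $\delta<1$. The ancestor's lifetime cancels in $x-x'$, leaving

$$x-x'=\sum_{j=1}^{N-1}\pm t_jv_j,\qquad \Phi=\sum_{j=1}^{N-1}\pm t_jz_j,\qquad z_j=v_j\cdot(v_0-v_N).$$

The pair rest frame is the midpoint of $v_0$ and $v_N$. Hence

$$|\Delta r|\le Y,\qquad|\Phi|\le QY,\qquad Y=\sum_{j=1}^{N-1}t_je^{\rho_j}.\tag3$$

Suppose $\rho_*\ge2$, and let $z_*$ be $z_j$ at the farthest vertex. Averaging over the lifetime of that one cluster gives, for fixed velocities,

$$|E\cos\Phi|\le|\hat\Gamma(z_*)|,\qquad P(|\Delta r|>y)\ge P(t>8ye^{-\rho_*}).\tag4$$

Here $\hat\Gamma$ is the characteristic function of $t$. For the second bound, project $\Delta r$ on the direction of motion of that cluster. Its lifetime then enters with a coefficient of modulus at least $e^{\rho_*}/4$, and $\Gamma$ is non-increasing.

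Now fix step lengths $\eta^{(1)},\dots,\eta^{(N)}\in[a,b]$. Let $X_j$ be the isotropic *Euclidean* flight in $\mathbb R^3$ with these lengths, and let $p_N(\delta)$ be the density of $X_N$ at a point of modulus $\delta$. Write $P_\delta$ for conditioning on the end-to-end distance.

**Lemma 1.** *(a) The law of $(\rho_j)$ is the law of $(|X_j|)$ multiplied by*

$$\frac{\sinh\rho_N}{\rho_N}\prod_j\frac{\eta^{(j)}}{\sinh\eta^{(j)}} .$$

*In particular, the two laws agree under $P_\delta$.*

*(b) In both geometries, three steps have a uniformly bounded density. For $N\ge3$, $r\ge3b+2$ and $\varepsilon>0$,*

$$p_N(\delta)\,P_\delta\big(\rho_*\ge r,\ |z_*|\le\varepsilon Qe^r\big)\le C\varepsilon\,P\Big(\max_{j\le N-3}|X_j|\ge r,\ |X_{N-3}|\le3b+1\Big).$$

*Proof.* (a) A step of length $\eta$ takes the radius $\rho$ to $\rho'\in[|\rho-\eta|,\rho+\eta]$. By the cosine laws, the density of $\rho'$ is $\sinh\rho'/(2\sinh\rho\sinh\eta)$ in Lobachevsky space and $\rho'/(2\rho\eta)$ in Euclidean space. The ratios of these densities telescope to the stated factor.

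(b) Two Euclidean steps have density at most $1/(8\pi a^2|x|)$. The mean of $1/|x|$ over any sphere of radius at least $a$ is at most $1/a$. So three steps have bounded density, and (a) transfers this to Lobachevsky space.

Fix $v_N$ and bound the density of the last three steps by a constant times the indicator of $\rho_{N-3}\le3b+1$. The remaining flight contains the farthest vertex, and its law is invariant under rotations about $v_0$. Let $\theta$ be the angle at $v_0$ between that vertex and $v_N$. Then $\cos\theta$ is uniform and independent of the radii, and

$$z_*=\sinh\delta\,\sinh\rho_*\cos\theta-(\cosh\delta-1)\cosh\rho_* .$$

Since $\sinh\delta\ge Q$, the condition on $z_*$ has probability at most $4\varepsilon$. Applying (a) to the first $N-3$ steps finishes the proof. ∎

**Lemma 2.** *Put $V=\frac13\sum_j(\eta^{(j)})^2$. As $N\to\infty$, uniformly in the step lengths, in $\delta\le1$ and in $x\ge0$,*

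$$p_N(\delta)\sim(2\pi V)^{-3/2},\qquad P_\delta(\rho_*\le x\sqrt V)\to F_3(x).$$

*For large $N$, the density of $X_N$ is everywhere at most $CN^{-3/2}$, and $P_\delta(\rho_*\ge r)\le CN/r^2$.*

*Proof.* The characteristic function of $X_N$ is $\prod_j\sin(\eta^{(j)}u)/(\eta^{(j)}u)$, where $u$ is the modulus of the Fourier variable. For $u\le1/b$ it is bounded in modulus by $e^{-cNu^2}$. For $u\ge1/b$ it is bounded by $e^{-c(N-4)}(au)^{-4}$. At $u=s/\sqrt V$ it tends to $e^{-s^2/2}$. Fourier inversion therefore gives the Gaussian local limit theorem, uniformly in the endpoint and the lengths.

Fix a fraction $f<1$ of the total variance. Up to that fraction, the conditioned flight has a density with respect to the free flight, namely the density of the remaining steps divided by $p_N(\delta)$. By the local limit theorem this ratio is bounded and converges to its Brownian counterpart.

The invariance principle for triangular arrays [15] then gives convergence to the Brownian bridge on $[0,f]$. Reversing the flight gives tightness near the other end. This proves convergence of the maximum. The last bound follows from the bounded ratio and Doob's inequality, applied to each half of the flight. ∎

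### 2.4 The sum over ancestors

Along a line of descent the charge is a Markov chain. Its transition matrix is doubly stochastic, and all entries of the square of this matrix are at least $1/4$. Let $\chi$ be the probability that a given chain ends in a like-sign pair. Then $\chi\ge1/8$ if $n,n'\ge2$, while $\chi=0$ if $n=n'=0$.

Consider an ancestor of mass $e^\ell$. Let $S$ and $S'$ be the sums of $\xi$ along the two legs, including the ancestor's $\xi_1$ and $\xi_2$ respectively. Both legs end in particles exactly when both sums first reach $\ell$ at their last term. Denote the indicator of this event by $1_\ell$.

Let $B_\ell(\Psi)$ be the expected sum of an observable $\Psi$ over like-sign pairs with this last common ancestor, taken per element $4\pi\delta\sinh\delta\,d\delta$. Put $K_\zeta=e^{-\zeta\xi}(\eta/\sinh\eta)K$, and let $\Pi$ be the law of $(\xi_1,\xi_2,\eta_1+\eta_2)$. Independence and Lemma 1(a) give, for every $\zeta$,

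$$B_\ell(\Psi)=e^{2\zeta\ell}\sum_{n,n'}\int d\Pi\,dK_\zeta^{\otimes(n+n')}\;1_\ell\,\omega\,\chi\,p_N(\delta)\,E_\delta\Psi ,\tag5$$

where

$$\omega=e^{\zeta(S+S'-2\ell-\xi_1-\xi_2)}\,\frac{\eta_1+\eta_2}{\sinh(\eta_1+\eta_2)}\asymp1 .$$

For $\zeta=\zeta_0$ the measure $K_\zeta$ is a probability measure. Almost surely exactly one pair $(n,n')$ contributes to (5), and $N\asymp\ell$ for large $\ell$. Lemma 2 then gives

$$B_\ell(1)\asymp e^{2\zeta_0\ell}\,\ell^{-3/2}\qquad(\ell\text{ large}).\tag6$$

For bounded $\ell$ the function $B_\ell(1)$ is bounded, because every contributing chain contains an ordinary step, which has bounded density.

The mean number of clusters with total mass loss in $ds$ is $U(ds)=\sum_nK^{*n}(ds)$. The full pair density is

$$A_L(\Psi)=\int_{[0,L)}U(ds)\,B_{L-s}(\Psi),\qquad\langle\Psi\rangle_Q=\frac{A_L(\Psi)}{A_L(1)}.\tag7$$

The $\xi$-marginal of $e^{-d\xi}K$ is a probability law with bounded, compactly supported density. By the renewal theorem [16], $e^{-ds}U(ds)$ is a unit atom at $0$ plus a bounded density that tends to a positive constant. Also, the ancestor's charge becomes uniformly distributed as $s\to\infty$.

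If $\Theta\le1$, then $e^{-d\ell}B_\ell(1)\le C(1+\ell)^{-3/2}$. For bounded $\Psi$, dominated convergence in (7) gives

$$\langle\Psi\rangle_Q\to\frac{\mathcal A(\Psi)}{\mathcal A(1)},\qquad\mathcal A(\Psi)=\int_0^\infty e^{-d\ell}B_\ell(\Psi)\,d\ell,\qquad\mathcal A(1)\asymp1 .\tag8$$

This proves the existence of the limits in Theorems 1 and 2.

### 2.5 The dilute phase

Let $N_r$ be the number of vertices $1\le j<N$ with $r\le\rho_j<r+1$.

**Lemma 3.** *Let $\Theta<1$. For $r\ge0$ and every integer $m\ge1$,*

$$\mathcal A(\rho_*\ge r)\asymp e^{-\alpha r},\qquad\mathcal A(N_r^m)\le C_me^{-\alpha r}.$$

*For $r$ above a constant $r_1$,*

$$\mathcal A\big(\rho_*\ge r,\ |z_*|\le\varepsilon Qe^r\big)\le C\varepsilon e^{-\alpha r}.$$

*Proof.* Take $\zeta=d/2$ in (5), so that the exponential cancels the one in (8). Integration over $\ell$ replaces $1_\ell$ by a weight $w$ satisfying

$$\tfrac a2\,1\{|S-S'|\le\tfrac a2\}\le w\le b\,1\{|S-S'|\le b\}.\tag9$$

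Regard $\mathcal K=K_{d/2}$ as a measure on pairs $(\xi,W)$, where $W\in\mathbb R^3$ is isotropic with length $\eta$. Its total mass is $\Theta<1$. Put $\nu=\alpha/2$ and $R=4b+1$.

*Step 1: the Green function.* Let $G=\sum_{n\ge0}\mathcal K^{*n}$, with $\xi$ integrated out. Its mass is $1/(1-\Theta)$.

Let $g(x)=e^{-\nu|x|}/|x|$. The mean of $g$ over a sphere of radius $\eta$, centred at distance $\rho$ from the origin, is

$$\frac{e^{-\nu\max(\rho,\eta)}\,\sinh\big(\nu\min(\rho,\eta)\big)}{\nu\rho\eta}.$$

Equation (2) says that $\int d\mathcal K\,\sinh(\nu\eta)/(\nu\eta)=1$. Therefore

$$h:=g-\mathcal K*g=\int d\mathcal K\;\frac{\sinh\big(\nu(\eta-|x|)_+\big)}{\nu\eta|x|}.$$

This function is non-negative, integrable, non-zero and supported in $|x|\le b$. Since $\Theta<1$, we have $G*h=g$.

Write $\mathcal B(z,R)$ for the ball of radius $R$ about $z$. Integrating $G*h=g$ over $\mathcal B(z,R-b)$ and over $\mathcal B(z,R+b)$ gives

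$$G(\mathcal B(z,R))\asymp\frac{e^{-\nu|z|}}{1+|z|}.\tag{10}$$

The shell $T_r=\{x:\,||x|-r|\le R\}$ contains of order $(1+r)^2$ disjoint such balls, and can be covered by a number of the same order. Hence $G(T_r)\asymp(1+r)e^{-\nu r}$.

*Step 2: loops without a junction.* Let $\mathcal L$ be the measure $\sum_N\mathcal K^{\otimes N}$, restricted to flights with $|X_N|\le R$. Let $n_r$ count the vertices of such a flight in $T_r$. Splitting the flight at the counted vertices gives

$$\mathcal L(n_r)=\int_{T_r}G(dx)\,G(\mathcal B(-x,R))\asymp e^{-2\nu r},$$

$$\mathcal L(n_r^m)\le m!\;G(T_r)\,(1-\Theta)^{1-m}\sup_{z\in T_r}G(\mathcal B(z,R))\le C_me^{-2\nu r}.$$

The Cauchy-Schwarz inequality then gives $\mathcal L(n_r>0)\asymp e^{-\alpha r}$.

*Step 3: upper bounds.* Ancestors with $\ell\le3b$ have bounded weight and bounded $N$, so they affect only bounded $r$. For all other ancestors, $n'\ge3$.

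Bound the density of the last three steps as in Lemma 1(b), and delete these steps and the junction. What remains is a flight counted by $\mathcal L$. Each original vertex with $j\le N-3$ lies within $b$ of a vertex of this flight, and the correspondence is at most two to one. The other vertices have radius at most $2b+1$.

Now fix the shortened flight and the deleted steps. Moving the junction by one place changes $S-S'$ by at least $2a$. By (9), at most $1+b/a$ places contribute. Step 2 therefore gives the bound on $\mathcal A(N_r^m)$.

Summing over shells gives the upper bound on $\mathcal A(\rho_*\ge r)$. Lemma 1(b) leads to the same shortened flight with an extra factor $C\varepsilon$, which gives the last assertion.

*Step 4: lower bound.* The density of $\mathcal K$ on $\mathbb R\times\mathbb R^3$ is bounded, compactly supported and even in $W$. So $\mathcal K*\mathcal K$ has a continuous density, and

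$$\int ds\,(\mathcal K*\mathcal K)(s,0)=\int dW\Big(\int d\xi\,\mathcal K(\xi,W)\Big)^2>0 .$$

This density is therefore positive on a box around some point $(s_1,0)$. Taking convolution powers, we find $n_0\ge2$ for which $\mathcal K^{*n_0}$ has density bounded below on a box of any prescribed size, centred at some $(s_0,0)$.

Take a flight counted by $\mathcal L(n_r>0)$. Insert a junction at the first place where the partial sum of $\xi$ reaches half of its total. The two legs then satisfy $|S-S'|\le3b$.

Next attach $n_0$ ordinary steps at each end. Restrict the sum of the first block to a unit box around $(s_0,0)$. The second block can then bring the endpoint to any prescribed point of modulus $\delta$, and make $|S-S'|\le a/2$, with density bounded below.

The construction is injective and gives $\chi\ge1/8$ and $w\ge a/2$. It displaces the vertices by a bounded amount. Hence $\mathcal A(\rho_*\ge r-C)\ge ce^{-\alpha r}$. ∎

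**Proof of Theorem 1.** For the upper bounds we may replace $\beta=\infty$ by $\beta=3$, which does not change $\gamma$. Let $Y_r$ be the sum of the lifetimes of the $N_r$ clusters in shell $r$. Then

$$P(Y_r>s\mid N_r)\le N_r\,P(t>s/N_r)\le CN_r^{1+\beta}s^{-\beta}.$$

Together with Lemma 3 this gives

$$\mathcal A(Y_r>s)\le Ce^{-\alpha r}\min(1,s^{-\beta}).\tag{11}$$

Put $r_0=\ln y$ if $\alpha<\beta$, and $r_0=0$ if $\beta<\alpha$. Fix a small $\epsilon>0$. Since $Y\le\sum_{r=0}^\infty e^{r+1}Y_r$, the event $Y>y$ forces

$$Y_r>c\,y\,e^{-r-\epsilon|r-r_0|}$$

for some integer $r\ge0$. Choose $\epsilon$ so that $\beta(1-\epsilon)>\alpha$ in the first case, and $\beta(1+\epsilon)<\alpha$ in the second. The sum of (11) over $r$ is then geometric and gives $\mathcal A(Y>y)\le Cy^{-\gamma}$.

By (3), this bounds the tail of $|\Delta r|$. Since $\gamma<2$, it also gives

$$2-C_2(Q)\le\big\langle\min(2,Q^2Y^2/2)\big\rangle\le CQ^\gamma .$$

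For the lower bounds, take $\varepsilon$ small in Lemma 3. For every $r\ge r_1$, the chains with $\rho_*\ge r$ and $|z_*|>\varepsilon Qe^r$ then have weight at least $ce^{-\alpha r}$. By (4),

$$2-C_2(Q)\ge ce^{-\alpha r}\inf_{|z|\ge\varepsilon Qe^r}\big(1-|\hat\Gamma(z)|\big),\qquad P(|\Delta r|>y)\ge ce^{-\alpha r}P(t>8ye^{-r}).$$

Because $t$ has a density, $|\hat\Gamma|$ stays away from $1$ outside any neighbourhood of $0$. With $r_1$ large enough, the choices $r=r_1+\ln(1/Q)$ and $r=r_1+\ln y$ give the lower bounds with exponent $\alpha$.

If $\beta<\alpha$, choose $r=r_1$ instead. For small $z$ and independent lifetimes $t,t'$,

$$1-|\hat\Gamma(z)|^2=E\big[1-\cos z(t-t')\big]\ge c\,P\big(1\le|z(t-t')|\le2\big)\ge c|z|^\beta .$$

This gives the lower bounds with exponent $\beta$. ∎

### 2.6 The dense phase and the critical point

Put $J=\ln(1/Q)$. We first show that, for any $\Theta$ and uniformly in $Q$,

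$$\frac{B_\ell(\cos\Phi)}{B_\ell(1)}-F_3\Big(\frac J{\sigma\sqrt\ell}\Big)\to0\qquad(\ell\to\infty).\tag{12}$$

Use (5) with $\zeta=\zeta_0$. The law of large numbers, applied to the two legs, gives $V/\ell\to\sigma^2$ in probability. The remaining weight satisfies $\omega\chi p_N\asymp\ell^{-3/2}$, so it preserves this convergence. By Lemma 2, $\rho_*/(\sigma\sqrt\ell)$ has the limiting law $F_3$.

There are three ranges of $\rho_*$.

- If $\rho_*\le J-\ell^{1/4}$, then (3) gives $|\Phi|\le e^{-\ell^{1/4}}\sum t_j$. There are $O(\ell)$ lifetimes, each with a finite moment of positive order. Hence $\cos\Phi\to1$ in probability.
- If $\rho_*\ge J+\ell^{1/4}$, apply Lemma 1(b) with $\varepsilon=e^{-\ell^{1/4}/2}$, together with the density bounds of Lemma 2. Then $|z_*|>1/\varepsilon$, except with probability $O(\varepsilon)$. By (4) and the Riemann-Lebesgue lemma, the average of $\cos\Phi$ tends to $0$.
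- The range in between has vanishing probability, uniformly in $J$, because $F_3$ is continuous.

This proves (12). The bounds (3) and (4) also show that $\big|\ln|\Delta r|-\rho_*\big|\le\ell^{1/4}$ with probability tending to one.

**Proof of Theorem 3 for $D=3$.** By (6) and (7), ancestors with mass loss in $[s,s+1]$ have weight at most

$$C(1+s)^{3/2}e^{-(2\zeta_0-d)s}$$

relative to the initial cluster. This is summable, because $2\zeta_0>d$. So only $\ell=L-O(1)$ contributes in the limit, and both assertions follow from the results just proved. ∎

**Proof of Theorem 2.** Now $2\zeta_0=d$, so large $\ell$ has weight $\asymp\ell^{-3/2}d\ell$ in (8). By (12), the range $\ell\ge J^2$ contributes $\asymp1/J$ to $2-C_2$.

For $\ell\le J^2$, Lemma 2 gives $P(\rho_*\ge J/2)\le C\ell/J^2$. These chains contribute at most

$$CJ^{-2}\int_0^{J^2}\ell^{-1/2}\,d\ell\le C/J .$$

On the remaining chains $|\Phi|\le e^{-J/2}\sum t_j$. Taking a small positive moment shows that they contribute $O(J^2e^{-cJ})$. ∎

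**Proof of Theorem 3 for $D=1$.** The velocities now lie on the rapidity line, and the steps are $\pm\eta$ with independent fair signs. Formula (5) holds for densities in $\delta$, with the factors $\eta/\sinh\eta$ omitted and $\zeta_0$ replaced by $d$. Moreover, $|z_*|\ge Q\sinh(\rho_*-\frac12)$, so Lemma 1(b) is not needed.

Only Lemma 2 needs a change, since steps of fixed length have no density on a line. We condition instead on the $\xi$'s and on the junction length. The joint density of $(\xi,\eta)$ is bounded. So there is a constant $H$ such that, with positive probability, the conditional density of $\eta$ is at most $H$. Call such a step good.

The characteristic function of a good step has uniformly bounded $L^2$ norm. Its modulus is also uniformly below $1$ for $|u|\ge1/b$, because the set of $\eta\in[a,b]$ with $|\cos u\eta|$ close to $1$ has uniformly small length.

Except with probability $O(\ell e^{-c\sqrt\ell})$, every run of $\lceil\sqrt\ell\rceil$ consecutive steps contains a fixed positive fraction of good ones. Summing over $n'$ and bounding the density of the last step, the exceptions contribute only $O(\ell^2e^{-c\sqrt\ell})$ to the endpoint density.

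Outside the exceptions, the proof of Lemma 2 applies with $V=\sum E_*(\eta^2\mid\xi)$. It gives $p_N\sim(2\pi V)^{-1/2}$ and the limiting law $F_1$. Thus $B_\ell(1)\asymp e^{2d\ell}\ell^{-1/2}$, and (12) holds with $F_1$. Since $2d>d$, the heaviest ancestors always dominate, and the conclusion follows as for $D=3$. ∎

## 3 Conclusions

Self-similar branching alone does not guarantee a power law in BEC. For lifetimes with $q\le1$, a limiting power law exists exactly when $D=3$ and $\Theta<1$. It is generated by time dilation: two particles with nearly equal velocities occasionally descend from clusters that move very fast in the pair frame. Its index is given by (2) and is automatically smaller than 2.

The linear cascade and the isotropic triangle-law cascade of [2] (with a small cutoff) both belong to the dense phase. Their pair separations grow like $\exp(x\sigma\sqrt{\ln M})$ with a random $x$ of law $F_D$, and $C_2(Q)\to1$ at every fixed $Q>0$. This agrees in direction with the dependence of the width on cascade length reported in [2].

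The similarity between changing $q$ and changing $M$ noted in [2] does not survive in the limit. The dense scaling function depends on neither $q$ nor $\tau$. The dilute index is independent of both for $q<(2+\alpha)/(1+\alpha)$, which includes all $q\le4/3$. Above this threshold it equals $(2-q)/(q-1)$.

These results concern the classical pair weight of Section 1.3, with the limit $M\to\infty$ taken first. They do not reproduce the slopes fitted in [2] at $M\le100$ GeV. In the dilute phase we have determined the exact power, but not its amplitude or the borderline case $\beta=\alpha$. We do not claim that the whole curve has the Lévy-stable form.
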